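# A short proof of the normal forms for point-affine distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clelland, Moseley and Wilkens used Cartan's method of equivalence to find local normal forms for point-affine distributions of corank one in any dimension, and of rank one in dimension three. We give a short, self-contained proof of both theorems. In both, the cases are the values of the class of a single 1-form. The only existence theorems used are the inverse function theorem and the flow-box theorem.

## 1. The theorems

All objects are smooth. Coordinates are defined near a given point $o$ of an $n$-manifold $M$, and $\partial_i=\partial/\partial x^i$.

A *point-affine distribution* $\mathcal F=f+L$ consists of a distribution $L$ and a distinguished vector field $f$, the drift. It is *strictly affine* if $f(x)\notin L_x$ for every $x$.

Its derived flag is $\mathcal F^i=f+L^i$. Here $L^1=L$, and $L^{i+1}$ is spanned by $L^i$, $[f,L^i]$ and $[L,L^i]$. Put $L^\infty=\bigcup_i L^i$. As in [4], we say that $\mathcal F$

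- has *constant type* if, for each $i$, the dimensions of $L^i_x$ and $L^i_x+\mathbb Rf(x)$ do not depend on $x$;
- is *bracket-generating* if $L^\infty=TM$;
- is *almost bracket-generating* if $L^\infty$ has rank $n-1$ and is transverse to $f$.

The main results of [4] are the following two theorems.

**Theorem A** ([4, §3.2]). *Let $\mathcal F=f+L$ be strictly affine of rank $n-1$. Let $\eta$ be the 1-form with $\ker\eta=L$ and $\eta(f)=1$. Suppose that $\eta\wedge(d\eta)^k\ne0$ and $\eta\wedge(d\eta)^{k+1}=0$ near $o$. Below, $1\le r\le k$ and $E_r=\partial_{q_r}+p_r\partial_z$.*

1. *If $(d\eta)^{k+1}=0$ near $o$, there are coordinates $(z,q,p,y)$ and functions $A_r,B_r$ such that*
$$f=\partial_z+\sum_r(A_rE_r+B_r\partial_{p_r}),\qquad L=\operatorname{span}(E_r,\partial_{p_r},\partial_{y_j}).$$

2. *If $(d\eta)^{k+1}\ne0$ at $o$, there are coordinates $(z,q,p,w,y)$, with $w\neq0$, and functions $A_r,B_r,C$ such that*
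$$f=w\,\partial_z+\sum_r(A_rE_r+B_r\partial_{p_r})+C\,\partial_w,\qquad L=\operatorname{span}(E_r,\partial_{p_r},\partial_w,\partial_{y_j}).$$

In [4] these coordinates are called $x^1,\dots,x^n$, in the same order, and the functions are $J_{k+r+1}=A_r$, $J_{r+1}=-B_r$ and $J_1=-C$. In case 2, that paper lists $wE_r-J_{r+1}\partial_w$ and $\partial_{p_r}-J_{k+r+1}\partial_w$ in place of $E_r$ and $\partial_{p_r}$. The span is the same.

**Theorem B** ([4, §3.3]). *Let $\mathcal F=f+L$ be strictly affine, of rank one and of constant type, on a 3-manifold. In each of the following cases there are coordinates $(x^1,x^2,x^3)$ and a function $J$ giving the stated form.*

1. *If $\mathcal F$ is almost bracket-generating, then*
$$f=\partial_1+x^3\partial_2+J\partial_3,\qquad L=\operatorname{span}(\partial_3).$$

2. *If $\mathcal F$ is bracket-generating and $L^2$ is involutive near $o$, then*
$$f=x^2\partial_1+x^3\partial_2+J\partial_3,\qquad L=\operatorname{span}(\partial_3),\qquad x^2\ne0.$$

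3. *If $\mathcal F$ is bracket-generating and $[L^2,L^2]_o\not\subset L^2_o$, then*
$$f=\partial_1+Jg,\qquad L=\operatorname{span}(g),\qquad g=x^3\partial_1+\partial_2+H\partial_3,$$
*for a function $H$ with $\partial_1H\ne0$.*

Section 5 shows that the coefficient functions are arbitrary and that the hypotheses of each case are also necessary.

### Previous work

Theorems A and B are proved in [4] with $G$-structures. The proof of Theorem A uses the Cartan system of $\eta$, symplectically adapted coframes, and the theorems of Pfaff and Frobenius. The proof of Theorem B makes up to three successive reductions of the structure group, absorbing torsion along the way. It then integrates the structure equations separately in three cases, again using Pfaff's theorem. The sequel [5] takes the low-dimensional normal forms as its starting point.

When the drift is specified only modulo $L$, the three-dimensional classification is due to Elkin [7, 8], and the generic case was also treated by Agrachev [1]. Elkin's rank-one theorem and Theorem B imply each other immediately, so quoting the former would only move the work elsewhere. The correspondence between strictly affine distributions of corank one and 1-forms is well known; see [2, §1].

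### What is new

The contribution is the proof, which treats both theorems with one lemma. Theorem A follows from the lemma by a choice of first integrals. Theorem B follows from the lemma and a single bracket, with its first two cases handled together. There are no principal bundles, connection forms, torsion normalizations or structure equations. We do not assume the theorems of Frobenius, Pfaff, Darboux or Elkin, and Elkin's rank-one theorem is reproved as a by-product.

The ingredients are classical.

- The lemma is the Pfaff–Darboux theorem [3, 6], which we prove in full by one induction on dimension. The parallel between adding a differential and multiplying by a function, which drives the induction, was stressed by Janet [10].
- Making a new coordinate by differentiating an old one along the drift is the standard device of feedback linearization [9].
- The form $\eta$ and the Legendre substitution used in Section 4 also occur in [4].

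## 2. The normal form of a 1-form

The *flow-box theorem* says the following. If a hypersurface $S$ through $o$ is transverse to a vector field $X$, then, after shrinking $S$, the flow of $X$ identifies a neighbourhood of $o$ with $(-\varepsilon,\varepsilon)\times S$, with $X=\partial_t$ and $S=\{t=0\}$. In particular, $X$ has $n-1$ independent first integrals. Throughout, functions are called *independent* if their differentials are linearly independent.

We use Cartan's formula $\mathcal L_X=\iota_Xd+d\iota_X$ and the identity
$$d\eta(X,Y)=-\eta([X,Y])\qquad\text{when }\eta(X)\text{ and }\eta(Y)\text{ are constant.}\tag{1}$$

The *class* of a 1-form $\eta$ at a point is the codimension of
$$K_\eta=\{v:\ \eta(v)=0,\ \iota_vd\eta=0\}.$$
If $d\eta$ has rank $2m$ at the point, then $(d\eta)^m$ is a nonzero multiple of the wedge product of a basis of the annihilator of $\ker d\eta$. Hence
$$\text{the class is }2m+1\text{ if }\eta\wedge(d\eta)^m\ne0,\text{ and }2m\text{ otherwise.}\tag{2}$$

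**Lemma.** *Let $\eta$ be a nowhere zero 1-form of constant class $c$. Near $o$ there are $c$ independent functions in terms of which*
$$\eta=dz-\sum_{r=1}^kp_r\,dq_r\quad(c=2k+1),\qquad\text{or}\qquad\eta=\frac1w\Big(dz-\sum_{r=1}^kp_r\,dq_r\Big)\quad(c=2k+2).$$

*Proof.* We use induction on $n$. If $n=1$, integration gives $\eta=dz$.

Let $n\ge2$. If $c=n$, then $\ker d\eta$ meets the hyperplane $\ker\eta$ only in $0$, so its dimension is at most one. Since $d\eta$ has even rank, this kernel is a line for odd $n$ and zero for even $n$. We can therefore choose a nowhere zero local vector field $X$ as follows.

- (i) If $c<n$, take $X$ in the subbundle $K_\eta$.
- (ii) If $c=n$ is odd, take $X$ with $\iota_Xd\eta=0$ and $\eta(X)=1$.
- (iii) If $c=n$ is even, take $X$ with $\iota_Xd\eta=\eta$. Then $\eta(X)=d\eta(X,X)=0$.

By Cartan's formula, $\mathcal L_X\eta=0$ in (i) and (ii), and $\mathcal L_X\eta=\eta$ in (iii).

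Since $n\geq2$, there is a hypersurface $S$ through $o$, transverse to $X$, with $T_oS\ne\ker\eta_o$. The pullback $\alpha$ of $\eta$ to $S$ is then nowhere zero near $o$. In the flow box $(-\varepsilon,\varepsilon)\times S$, the values of $\eta(X)$ and $\mathcal L_X\eta$ give
$$\text{(i)}\ \ \eta=\alpha,\qquad\text{(ii)}\ \ \eta=dt+\alpha,\qquad\text{(iii)}\ \ \eta=e^t\alpha.$$

In (i), $K_\eta=\mathbb R\partial_t\oplus K_\alpha$. So $\alpha$ has constant class $c$, and the induction hypothesis finishes the proof.

In (ii) and (iii), the displayed formulas show that $K_\alpha\subset K_\eta=0$ along $S$. So $\alpha$ has constant class $n-1$, and the induction hypothesis applies to it. In (iii), $\alpha$ has the odd normal form, and we put $w=e^{-t}$. In (ii), with $n=2k+1$, it has the even normal form, so
$$\eta=dt-\sum_{r=1}^{k-1}\frac{p_r}{w}\,dq_r-\Big(-\frac1w\Big)dz.$$
This is the odd normal form in the independent functions $t,\ q_r,\ z,\ p_r/w,\ -1/w$. ∎

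## 3. Proof of Theorem A

In case 1, $\eta$ has class $c=2k+1$ near $o$, by (2). In case 2, differentiating $\eta\wedge(d\eta)^{k+1}=0$ gives $(d\eta)^{k+2}=0$, so $\eta$ has class $c=2k+2$ near $o$.

Take the $c$ functions given by the Lemma, and let $W\subset T_o^*M$ be the span of their differentials. The differentials at $o$ of first integrals of $f$ fill the hyperplane annihilating $f(o)$. This hyperplane and $W$ together span $T_o^*M$, because $\eta_o\in W$ and $\eta(f)=1$. We can therefore complete the $c$ functions to a coordinate system by first integrals $y_1,\dots,y_{n-c}$ of $f$.

The $n-1$ fields listed for $L$ in the theorem are independent and annihilated by $\eta$, so they span $L$. The field $f-\partial_z$ in case 1, or $f-w\partial_z$ in case 2, is annihilated by $\eta$ and by every $dy_j$. It is therefore a combination of the listed fields other than the $\partial_{y_j}$. ∎

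## 4. Proof of Theorem B

Let $g$ span $L$ near $o$, and put $h=[g,f]$. Then $L^2=\operatorname{span}(g,h)$.

**The 1-form.** By constant type, $L^2+\mathbb Rf$ has rank 2 everywhere or rank 3 everywhere. If the rank were 2, then $\operatorname{span}(f,g)$ would be closed under brackets and would contain $L^\infty$. This contradicts both generating hypotheses. So $f,g,h$ is a frame, and we define $\eta$ by
$$\eta(f)=1,\qquad\eta(g)=\eta(h)=0.$$

We have $L^2=\ker\eta$, and $L^3$ is spanned by $L^2$ and the pairwise brackets of $f,g,h$. By (1), $L^3_x=L^2_x$ exactly where $d\eta_x=0$. By constant type, there are thus two possibilities: $d\eta\equiv0$ and $\mathcal F$ is almost bracket-generating, or $d\eta$ is nowhere zero and $\mathcal F$ is bracket-generating. Also by (1), $[g,h]$ lies in $L^2$ exactly where $\eta\wedge d\eta=0$.

Hence, by (2), in cases 1, 2 and 3 the form $\eta$ has class 1, 2 and 3 respectively near $o$.

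**Cases 1 and 2.** The definition of $h$ shows that, for any function $u$,
$$g(u)=0\quad\Longrightarrow\quad g(f(u))=h(u).\tag{3}$$

In case 1, the Lemma gives $\eta=dx^1$. So $f(x^1)=1$ and $g(x^1)=h(x^1)=0$. Let $x^2$ be a first integral of $g$ independent of $x^1$.

In case 2, the Lemma gives $\eta=dx^1/x^2$. So $f(x^1)=x^2$ and $g(x^1)=h(x^1)=0$. Then $g(x^2)=0$ by (3).

In both cases $\ker dx^1\cap\ker dx^2$ is the line spanned by $g$. The field $h$ is nowhere in this line and $h(x^1)=0$, so $h(x^2)\ne0$. Put
$$x^3=f(x^2),\qquad J=f(x^3).$$
By (3), $g(x^3)=h(x^2)\ne0$. Therefore $(x^1,x^2,x^3)$ are coordinates, $L=\operatorname{span}(\partial_3)$, and
$$f=f(x^1)\,\partial_1+x^3\partial_2+J\partial_3.$$
This is the required form in both cases.

**Case 3.** The Lemma gives coordinates with $\eta=dx^1-x^3dx^2$. Since $g\ne0$ and $\eta(g)=0$, at least one of $g(x^2)$ and $g(x^3)$ is nonzero at $o$. The substitution
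$$(x^1,x^2,x^3)\mapsto(x^1-x^2x^3,\ x^3,\ -x^2)$$
preserves the expression for $\eta$, so we may assume that $g(x^2)\ne0$.

Rescale $g$ so that $g(x^2)=1$; this changes neither $L^2$ nor $\eta$. Put $H=g(x^3)$ and $J=f(x^2)$. The equations $\eta(g)=0$ and $\eta(f)=1$ give
$$g=x^3\partial_1+\partial_2+H\partial_3,\qquad f(x^1)=1+x^3J.$$
Since $d\eta=dx^2\wedge dx^3$, identity (1) gives
$$0=\eta(h)=d\eta(f,g)=JH-f(x^3).$$
Hence $f=\partial_1+Jg$. Finally,
$$h=[g,\partial_1+Jg]=-(\partial_1H)\,\partial_3+g(J)\,g\tag{4}$$
is everywhere independent of $g$, so $\partial_1H\ne0$. ∎

## 5. Complements

The proofs are complete. We record why they also give the accompanying statements of [4].

**Corank one in dimensions two and three.** In the setting of Theorem A, (1) shows that $L^2_x=L_x$ where $d\eta_x=0$, and $L^2_x=T_xM$ elsewhere. So, under constant type, "almost bracket-generating" means $d\eta\equiv0$, and "bracket-generating" means that $d\eta$ is nowhere zero.

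The theorem for surfaces in [4, §3.1] is therefore Theorem A for $n=2$ and $c=1,2$, with $J=C/w$. The corollary for rank two on 3-manifolds in [4, §3.2] is Theorem A for $n=3$ and $c=1,2,3$.

**The coefficient functions are arbitrary.** For any $A_r,B_r,C$, the models of Theorem A have $\eta$ exactly as in the Lemma. They therefore satisfy the hypotheses of their case, and they have constant type by the preceding paragraph.

In models 1 and 2 of Theorem B, taking $g=\partial_3$ gives $h=\partial_2+(\partial_3J)\partial_3$. In model 3, $h$ is given by (4). So $f,g,h$ is a frame for every $J$, and for every $H$ with $\partial_1H\ne0$. The form $\eta$ is respectively
$$dx^1,\qquad dx^1/x^2,\qquad dx^1-x^3dx^2.$$
By the description of $L^2$ and $L^3$ in Section 4, each model has constant type and satisfies the hypotheses of its case.

**The hypotheses are sharp.** We have read the conditions "$(d\eta)^{k+1}\neq0$" and "not Frobenius" of [4] as holding at $o$, and the corresponding vanishing conditions as holding near $o$. This is how the proofs in [4] use them. The preceding paragraph shows that each normal form implies these conditions, so no weaker reading is possible.

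**The remaining freedom in Theorem A.** In any coordinates giving the normal form, the field $X$ in the proof of the Lemma is a combination of the $\partial_{y_j}$ in (i), equals $\partial_z$ in (ii), and equals $-w\partial_w$ in (iii). So the functions $z,q_r,p_r,w$ are determined by their values on a hypersurface transverse to $X$. Likewise, the $y_j$ are determined by their values on a hypersurface transverse to $f$.

The choice of coordinates thus involves only functions of at most $n-1$ variables. The normal form contains $2k$ arbitrary functions of $n$ variables in case 1, and $2k+1$ in case 2. This is the count of functional parameters given in [4].

## References

1. A. A. Agrachev, *Feedback-invariant optimal control theory and differential geometry II. Jacobi curves for singular extremals*, J. Dynam. Control Systems 4 (1998), 583–604.
2. A. Agrachev and I. Zelenko, *On feedback classification of control-affine systems with one- and two-dimensional inputs*, SIAM J. Control Optim. 46 (2007), 1431–1460; arXiv:math/0502031.
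3. R. Arens, *Normal form for a Pfaffian*, Pacific J. Math. 14 (1964), 1–8.
4. J. N. Clelland, C. G. Moseley and G. R. Wilkens, *Geometry of control-affine systems*, SIGMA 5 (2009), 095, 28 pages.
5. J. N. Clelland, C. G. Moseley and G. R. Wilkens, *Geometry of optimal control for control-affine systems*, SIGMA 9 (2013), 034, 31 pages; arXiv:1206.1101.
6. G. Darboux, *Sur le problème de Pfaff*, Bull. Sci. Math. Astron. (2) 6 (1882), 14–36, 49–68.
7. V. I. Elkin, *Classification of affine controllable systems with a phase space of dimension $n<4$*, Dokl. Akad. Nauk SSSR 302 (1988), 18–20.
8. V. I. Elkin, *Reduction of Nonlinear Control Systems: A Differential Geometric Approach*, Kluwer, Dordrecht, 1999.
9. B. Jakubczyk and W. Respondek, *On linearization of control systems*, Bull. Acad. Polon. Sci. Sér. Sci. Math. 28 (1980), 517–522.
10. M. Janet, *Sur le problème de Pfaff*, J. Math. Pures Appl. (9) 19 (1940), 307–318.
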